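\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb, latexsym}

\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{CSB}{Converse to Shepherd-Barron's Inequality}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Hir}{Hirschowitz's Theorem}
\newtheorem{fact}{Fact}

\numberwithin{equation}{section}

\begin{document}

\title{A converse to Shepherd-Barron's inequality \\ for Frobenius pull-backs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{}
This paper asks which Harder--Narasimhan polygons arise when a stable bundle on a curve is pulled back by Frobenius. Let $X$ be a smooth connected projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>0$. Write $F:X\to X'$ for the relative Frobenius morphism and $K$ for the canonical bundle of $X$, and put $\kappa=2g-2$.

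Fix an integer $r\geq 2$. For a nondecreasing vector $\lambda=(\lambda_1,\ldots,\lambda_r)$ of rational numbers, put $\Phi(i)=\lambda_1+\cdots+\lambda_i$. We call $\lambda$ a \emph{type} if $\Phi(i)$ is an integer for $i=r$ and for every $i$ with $\lambda_i<\lambda_{i+1}$. A vector bundle has type $\lambda$ if its Harder--Narasimhan slopes, listed with multiplicity in increasing order, are $\lambda_1,\ldots,\lambda_r$. From now on $\lambda$ is a type with $\Phi(r)=pd$ for an integer $d$. We say that $\lambda$ \emph{occurs} if $F^*E$ has type $\lambda$ for some stable bundle $E$ on $X'$. Such bundles $E$ form a \emph{Frobenius stratum} in the moduli space of stable bundles of rank $r$ and degree $d$.

If $\lambda$ occurs, then by Shepherd-Barron \cite{SB} (see also \cite{Sun})
\begin{equation}\tag{G}\label{G}
\lambda_{i+1}-\lambda_i\leq 2g-2\qquad\text{for } 1\leq i<r.
\end{equation}
Indeed, a proper nonzero step $W$ of the Harder--Narasimhan filtration of $F^*E$ cannot descend to $E$. It is therefore not preserved by the canonical connection, which gives a nonzero map $W\to (F^*E/W)\otimes K$. Our main result is that a rounded form of \eqref{G} is sufficient.

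\begin{CSB}
Assume that $p>r$ and that
\begin{equation}\tag{R}\label{R}
\lceil\lambda_{i+1}\rceil-\lfloor\lambda_i\rfloor\leq 2g-2\qquad\text{for } 1\leq i<r.
\end{equation}
If $g\geq 3$, then $\lambda$ occurs. If $g=2$, then $\lambda$ occurs provided either that $2\lambda\in\ZZ^r$, or that $\gcd(r,d)=1$ and $p>r^3/4$.
\end{CSB}

No generality assumption is made on $X$. For a given $i$, the inequalities \eqref{G} and \eqref{R} are equivalent when $\lambda_i$ or $\lambda_{i+1}$ is an integer, and \eqref{R} always holds when $\lambda_{i+1}-\lambda_i\leq 2g-3$. We obtain a complete answer in the following cases.

\begin{Cor}
Assume that $p>r$. In each of the cases
\begin{enumerate}
\item[(a)] $\lambda\in\ZZ^r$,
\item[(b)] $r\leq 3$,
\item[(c)] $r=4$ and $g\geq 3$,
\end{enumerate}
the type $\lambda$ occurs if and only if it satisfies \eqref{G}.
\end{Cor}

The bound on $p$ cannot be relaxed: statement (a) is false whenever $r>p$, and also for $r=p\geq 7$ (Proposition~\ref{sharp}). We do not decide every type for $p>r$. When $g\geq 3$, the types left open have rank at least five and have two consecutive nonintegral slopes whose difference lies in $(2g-3,2g-2]$. When $g=2$, we also leave open the types excluded by the extra hypothesis, apart from those in the Corollary.

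The Frobenius stratification was introduced in \cite{JRXY}, and the nonemptiness of its strata is posed as a basic problem in \cite{Li14}. All strata were determined for $p=r=2$ in \cite{JRXY}, and for $(p,g,r)=(3,2,3)$ in \cite{Li19,Li18}. For rank two in odd characteristic see \cite{LP,JP15}, and for further references see \cite{CS}. In arbitrary rank, Joshi and Pauly \cite{JP15} showed that the polygon of $F^*E$ is bounded by the oper polygon, a statement which they compare with Mazur's inequality. For $d=0$ and $p>r(r-1)(r-2)(g-1)$ they also showed that this extreme polygon occurs. Polygons of opers of higher type are studied in \cite{Li14,JP19}.

We will need the following result, of which a proof is given in \cite[Theorem~1.2]{RT}.

\begin{Hir}
On a smooth connected projective curve of genus at least two in characteristic zero, let $(A,B)$ be a general pair of vector bundles of given ranks and degrees. Then $H^0(A^\vee\otimes B)=0$ or $H^1(A^\vee\otimes B)=0$.
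\end{Hir}

We also use three standard facts.

\begin{fact}\label{open}
The stack of bundles of given rank and degree is smooth and irreducible, and its stable locus is dense. In a family of bundles, semistability is open and the type is a constructible function.
\end{fact}

\begin{fact}\label{etale}
Direct image under a connected \'etale Galois cover preserves degree and semistability, and commutes with Frobenius pull-back.
\end{fact}

\begin{fact}\label{wronski}
Rational functions on $X$ that are linearly independent over $k(X')$ have nonzero Wronskian.
\end{fact}

These facts allow two reductions. First, by Fact~\ref{open} it suffices to construct $E$ over an algebraically closed extension of $k$. Second, the constant type occurs whenever $p\nmid r$. To see this, take the direct image of a line bundle of degree $d$ under a cyclic \'etale cover of $X'$ of degree $r$. Its Frobenius pull-back is semistable by Fact~\ref{etale}, and Fact~\ref{open} then provides a stable bundle with the same property. So we may assume that $\lambda$ is not constant. Except in Proposition~\ref{sharp}, we assume throughout that $p>r$.

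Here is the plan of the proof. We replace $\lambda$ by the integral vector with partial sums $\lceil\Phi(i)\rceil$. On each block of equal slopes this is a rearrangement of the minuscule lift of $\lambda$, a device used for the converse to Mazur's inequality in \cite{KR,Lei}. Following \cite{JRXY,JP15}, we look for $E$ inside $F_*M$ with $M$ a line bundle. By prescribing ramification, we arrange that $F^*E$ has a full flag with the rounded degrees; it is then a branched oper in the terminology of \cite{BDH}. The bundle $F^*E$ has type $\lambda$ as soon as certain extensions of neighboring line bundles in the flag do not split. We force this by letting branch points collide, and by showing that a splitting would then contradict the residue theorem. The local analysis of colliding ramification points is in the spirit of \cite{EH}, and the residue identity is a relative of the Bethe equations for Wronskians in \cite{MV}.

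\section{A stability lemma}

Consider surjections of vector bundles $R_n\to R_{n-1}\to\cdots\to R_0=0$ on $X$, where $R_i$ has rank $i$. Put $N_i=\ker(R_i\to R_{i-1})$. For $0<i<n$, the bundle $G_i=\ker(R_{i+1}\to R_{i-1})$ is an extension
\begin{equation}\label{Gi}
0\longrightarrow N_{i+1}\longrightarrow G_i\longrightarrow N_i\longrightarrow 0 .
\end{equation}
We say that $G_i$ \emph{splits} if \eqref{Gi} does. This is the case whenever $R_n\to R_i$ has a section. The next lemma iterates a well-known argument on extensions of bundles with adjacent slopes.

\begin{lem}\label{farey}
Let $e$ be prime to $n$, and suppose that $\deg R_i=\lceil ie/n\rceil$ for all $i$. If no $G_i$ splits, then $R_n$ is stable.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Choose integers $n_1$ and $e_1$ with $0<n_1<n$ and $ne_1-n_1e=1$. The vectors $v_1=(n_1,e_1)$ and $v_2=(n,e)-v_1$ form a basis of $\ZZ^2$. Hence the triangle with vertices $0$, $v_1$, $(n,e)$ contains no other lattice point, and rounding up its lower side gives the same integers as rounding up its two upper sides. By induction, $Q_1=R_{n_1}$ and $Q_2=\ker(R_n\to Q_1)$ are stable. Their classes (rank, degree) are $v_1$ and $v_2$, and $\mu(Q_2)<e/n<\mu(Q_1)$.

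If $R_n$ is not stable, it has a stable subbundle $S$ of slope greater than $e/n$. The image $S_1$ of $S$ in $Q_1$ is nonzero, and $e/n<\mu(S)\leq\mu(S_1)\leq\mu(Q_1)$. So the classes of $S$ and $S_1$ both have the form $av_1+bv_2$ with $a>b\geq 0$. Since $S_1$ has rank at most $n_1$, its class is $v_1$, and $S_1=Q_1$. If $av_1+bv_2$ is the class of $S$, then $S\cap Q_2$ has class $(a-1)v_1+bv_2$. Stability of $Q_2$ forces $a=1$, and so $b=0$. Thus $S$ maps isomorphically to $Q_1$, and $G_{n_1}$ splits, contrary to hypothesis.
\end{proof}

\section{Ramified subbundles of $F_*M$}\label{ram}

The definitions and results of this section apply equally after an algebraically closed extension of $k$. Let $M$ be a line bundle on $X$, and let $\cQ(M)$ be the Quot scheme of subsheaves $E\subset F_*M$ of rank $r$ and degree $d$. For $n<p$, taking the $n$-jet of a section of $M$ is $\mathcal{O}_{X'}$-linear. It therefore defines a map from $V=F^*E$ to the jet bundle $J^n(M)$.

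A \emph{branch datum} $\mathbf m$ assigns to each point $y\in X$ a label $m_y\in\{1,\ldots,r\}$, with $m_y=r$ for all but finitely many $y$. The points with $m_y<r$ are its \emph{branch points}. We put $w=\sum_y(r-m_y)$, and call $\mathbf m$ \emph{compatible} with $M$ if
\begin{equation}\label{compat}
w=r\deg M+r(r-1)(g-1)-pd.
\end{equation}
In that case we define the closed subset
\[
Y(M,\mathbf m)=\{E\in\cQ(M): V\to J^{m_y}(M)\text{ is not surjective at }y,\text{ for every } y\}.
\]
The condition at $y$ says that an $r\times(m_y+1)$ matrix has rank at most $m_y$. In any family it lowers dimension by at most $r-m_y$.

The bundle $F_*M$ has rank $p$ and degree $\deg M+(p-1)(g-1)$, so the right side of \eqref{compat} equals $\chi(E,F_*M/E)$. By \cite[Proposition~2.2.8]{HL},
\begin{equation}\label{dimQ}
\cQ(M)\text{ has dimension at least }w\text{ at each of its points.}
\end{equation}

Put $\Lambda_i=M^i\otimes K^{i(i-1)/2}$; the Wronskian of $i$ sections of $M$ is a section of $\Lambda_i$. Near a point $y$, choose a local parameter $t$ and a trivialization of $M$. If $f_1,\ldots,f_i$ have vanishing orders $n_1<\cdots<n_i$, then by Vandermonde's formula
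\begin{equation}\label{ord}
\ord_y\Wr(f_1,\ldots,f_i)\geq\sum_{j=1}^i(n_j-j+1),
\end{equation}
with equality if the $n_j$ are distinct modulo $p$. After a constant change of basis, any local basis of $E$ has distinct vanishing orders at $y$.

\begin{lem}\label{orders}
Let $E\in Y(M,\mathbf m)$. At every point $y$, these orders form the set $\{0,\ldots,r\}\smallsetminus\{m_y\}$. In particular, $E$ is a subbundle of $F_*M$.
\end{lem}

\begin{proof}
The Wronskian of a basis is a section of $\Lambda_r\otimes F^*(\det E)^{-1}$, and is nonzero by Fact~\ref{wronski}. This line bundle has degree $w$. At $y$, one of the integers $0,\ldots,m_y$ is not among the orders. So the sum in \eqref{ord}, for $i=r$, is at least $r-m_y$, with equality only for the stated set. Summing over $y$ shows that equality holds everywhere. The orders are less than $p$, so $E$ is saturated.
\end{proof}

Write $f=\sum_n f^{[n]}t^n$ for the Taylor expansion at $y$. If $y$ is a branch point with label $m$, the lemma shows that the sections of $E$ satisfy a unique relation of the form
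\begin{equation}\label{beta}
f^{[m]}+\beta_y f^{[m-1]}+(\text{a combination of }f^{[0]},\ldots,f^{[m-2]})=0.
\end{equation}
The scalar $\beta_y$ depends on the local parameter and the trivialization.

For $1\leq i\leq r$, let $R_i$ be the image of $V$ in $J^{i-1}(M)$. By Fact~\ref{wronski} it has rank $i$. We obtain surjections $V=R_r\to\cdots\to R_1=M\to R_0=0$, and we define $N_i$ and $G_i$ as in Section~1. The line bundle $\det R_i\subset\Lambda_i$ is generated by Wronskians of sections of $E$. Writing $u_+=\max(u,0)$, we deduce from \eqref{ord} and Lemma~\ref{orders} that
\begin{equation}\label{det}
\det R_i=\Lambda_i\Bigl(-\sum_y(i-m_y)_+\,y\Bigr).
\end{equation}
Consequently
\begin{equation}\label{gaps}
\deg N_{i+1}-\deg N_i=\kappa-\#\{y:m_y=i\}.
\end{equation}

The dimension counts below require a finiteness statement. As in the unramified case \cite{JP15}, it comes from playing properness against affineness.

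\begin{lem}\label{finite}
The set $Y(M,\mathbf m)$ is finite.
\end{lem}

\begin{proof}
Put $D=\sum_y(r-m_y)y$. For $E\in Y(M,\mathbf m)$ with local basis $f_1,\ldots,f_r$, the formula
\[
f\longmapsto \Wr(f_1,\ldots,f_r,f)/\Wr(f_1,\ldots,f_r)
\]
defines a differential operator $M\to M\otimes K^r(D)$ of order $r$. The denominator has divisor $D$ for every $E$. So we get a morphism from the reduced projective scheme $Y(M,\mathbf m)$ to a finite-dimensional vector space of operators, and its image must be finite. The kernel of the operator on $F_*M$ has rank at most $r$ and contains the subbundle $E$, hence equals $E$. The morphism is therefore injective.
\end{proof}

\section{Splitting a branch point}

We now show how to deform one branch point into two. Fix labels $m,m'\in\{1,\ldots,r-1\}$, and put
\[
l=(m+m'-r)_+,\qquad a=m-l,\qquad b=m'-l.
\]
Then $1\leq a,b\leq r-1$ and $a+b\leq r$. We define a label $m*m'$ and a set $\nu=\{\nu_1<\cdots<\nu_r\}$ by
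\[
\begin{array}{lll}
m*m'=m+m', & \nu=\{1,\ldots,r+1\}\smallsetminus\{m+m'+1\} & \text{if } l=0,\\
m*m'=l, & \nu=\{0,\ldots,r\}\smallsetminus\{l\} & \text{if } l>0.
\end{array}
\]
In both cases
\begin{equation}\label{weight}
\sum_j(\nu_j-j+1)=(r-m)+(r-m').
\end{equation}

The deformation is governed by a problem about polynomials in a variable $s$. Let $P_n$ denote the space of polynomials of degree at most $n$. A \emph{functional of order at most $n$} at a point is a linear combination of the Taylor coefficients of orders $0,\ldots,n$ at that point.

\begin{lem}\label{bubble}
Over any field containing $k$, there is exactly one $r$-dimensional space $U$ of polynomials such that
\begin{enumerate}
\item[(i)] the degrees of the nonzero elements of $U$ form the set $\nu$;
\item[(ii)] $U$ is killed by a nonzero functional of order at most $m$ at $0$, and by a nonzero functional of order at most $m'$ at $1$.
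\end{enumerate}
The space $U$ is defined over $k$. The two functionals are unique up to scalars and have exact orders $m$ and $m'$. The first is proportional to $f^{[m]}+\beta f^{[m-1]}+\cdots$, where $m\beta=a(b+1)$.
\end{lem}

\begin{proof}
Put $\omega=s^{-a-1}(s-1)^{-b-1}ds$, and let $\psi_0(f)$ and $\psi_1(f)$ be the residues of $f\omega$ at $0$ and $1$. These functionals have exact orders $a$ and $b$, and
\[
\pm\psi_0(f)=f^{[a]}+(b+1)f^{[a-1]}+\cdots,\qquad \pm\psi_0(1)=\binom{a+b}{a}\neq 0 .
\]
By the residue theorem, $\psi_0+\psi_1$ vanishes on $P_{a+b}$ but not on $s^{a+b+1}$. The $a+b+2$ Taylor coefficients involved span the dual of $P_{a+b}$. So, up to a scalar, this is the only relation among them on $P_{a+b}$.

Suppose that $l=0$. The space $U=P_{r+1}\cap\ker\psi_0\cap\ker\psi_1$ omits exactly the degrees $0$ and $m+m'+1$, so it satisfies (i) and (ii). Conversely, if $U$ satisfies (i) and (ii), then $U\cap P_{m+m'}$ is a hyperplane in $P_{m+m'}$. The two functionals in (ii) are nonzero on $P_{m+m'}$ and kill this hyperplane, so they are proportional there. They are thus multiples of $\psi_0$ and $\psi_1$, and this determines $U$. Here $\beta=b+1$ and $m=a$.

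Suppose that $l>0$. Condition (i) says that $U$ is a hyperplane in $P_r$ which contains $P_{l-1}$ but not $P_l$. Since $r<p$, the $l$-th derivative identifies $P_r/P_{l-1}$ with $P_{a+b}$. The functionals in (ii) become functionals of $f^{(l)}$ of orders at most $a$ and $b$, and they are proportional on $P_{a+b}$. So the unique solution is $U=\{f\in P_r:\psi_0(f^{(l)})=0\}$. The coefficients of $s^a$ and $s^{a-1}$ in $f^{(l)}$ are $\frac{m!}{a!}f^{[m]}$ and $\frac{(m-1)!}{(a-1)!}f^{[m-1]}$. This gives $\beta=(b+1)a/m$.
\end{proof}

We write $\beta(m,m')$ for the scalar in Lemma~\ref{bubble}. Since $m-m'=a-b$ and $r<p$, we have
\begin{equation}\label{nonzero}
m\,\beta(m,m')-(m-m')_+=\min(a,b)\bigl(\max(a,b)+1\bigr)\neq 0\quad\text{in } k.
\end{equation}

We will split several points at once. Let $\mathbf m^0$ be a branch datum compatible with a line bundle $M_0$, and let $\Sigma\subset X$ be a finite set. For each $x\in\Sigma$, suppose given a local parameter $t$ at $x$ and a pair $(m,m')$ as above with $m^0_x=m*m'$. The pair, and with it $l$ and $\nu$, may depend on $x$. Let $M$ be the twist of $M_0$ by the sum of those $x\in\Sigma$ for which $l=0$.

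Given $0\neq\eps\in\tau k[[\tau]]$, let $x'$ be the point near $x$ with $t=\eps$. Define a branch datum $\mathbf m$ over an algebraic closure of $k((\tau))$ by giving $x$ the label $m$, giving $x'$ the label $m'$, and keeping all other labels. It is compatible with $M$. We compute the scalars \eqref{beta} with parameters and trivializations defined over $k$, using the given $t$ at $x$.

\begin{prop}\label{split}
If $Y(M_0,\mathbf m^0)$ is nonempty, then for some $\eps$ there exists $E\in Y(M,\mathbf m)$ such that
\begin{enumerate}
\item[(i)] $\eps\beta_x\in\beta(m,m')+\tau k[[\tau]]$ for each $x\in\Sigma$;
\item[(ii)] $\beta_y\in k[[\tau]]$ for each branch point $y\notin\Sigma$ of $\mathbf m^0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $E_0\in Y(M_0,\mathbf m^0)$, and let $A$ be the complete local ring of $\cQ(M)$ at $E_0$. By \eqref{dimQ}, $\dim A\geq w$, where $w$ is computed from $\mathbf m$.

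Let $x\in\Sigma$. By Lemma~\ref{orders}, the orders of $E_0\subset F_*M$ at $x$ form the set $\nu$. So the universal subsheaf has a basis $f_1,\ldots,f_r\in A[[t]]$ over $A[[t^p]]$ for which $f_j^{[\nu_i]}$ is $1$ if $i=j$ and $0$ otherwise, and for which $f_j^{[n]}$ lies in the maximal ideal when $n<\nu_j$. For each pair $(j,n)$ with $n<\nu_j$ and $n\notin\nu$, introduce a variable $z_{jn}$. The number of such pairs is given by \eqref{weight}. The space $U$ of Lemma~\ref{bubble} has a unique basis of the form $s^{\nu_j}+\sum_n z^0_{jn}s^n$.

Do this for every $x\in\Sigma$, and form the power series ring $A[[\eps,z-z^0]]$, in which $\eps$ is for the moment a single further variable. For each $x$, set
\[
g_j(s)=\sum_{n}z_{jn}s^n+s^{\nu_j}+\sum_{n>\nu_j}f_j^{[n]}\eps^{n-\nu_j}s^n .
\]
This series converges $\eps$-adically, so it can also be expanded at $s=1$. Let $B$ be the quotient of $A[[\eps,z-z^0]]$ by the following conditions.
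\begin{enumerate}
\item For each $x\in\Sigma$, we have $f_j^{[n]}=\eps^{\nu_j-n}z_{jn}$ for all pairs $(j,n)$.
\item For each $x\in\Sigma$, the Taylor coefficients of $g_1,\ldots,g_r$ of order at most $m$ at $0$ form a matrix of rank at most $m$. The same holds at $1$ with $m'$ in place of $m$.
\item The condition defining $Y(M,\mathbf m)$ holds at each branch point $y\notin\Sigma$ of $\mathbf m^0$.
\end{enumerate}
All of these hold at the closed point, where the $g_j$ span $U$. There are as many equations in (1) as variables $z_{jn}$. Conditions (2) and (3) together lower the dimension by at most $w$. Hence $\dim B\geq 1$.

We claim that $\dim B/\eps B=0$. Let $\bar B$ be a quotient of $B/\eps B$ which is a domain. Over $\bar B$ the $g_j$ are polynomials of degrees $\nu_j$, so (2) and the uniqueness in Lemma~\ref{bubble} give $z=z^0$. By (1), each $f_j$ vanishes to order at least $\nu_j$. Therefore the universal subsheaf lies in $F_*M_0$ and satisfies the conditions of $\mathbf m^0$. By Lemma~\ref{finite}, the map $A\to\bar B$ factors through $k$. So $\bar B=k$, proving the claim.

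It follows that $B$ has a quotient which is a one-dimensional domain with $\eps\neq 0$. Its normalization is isomorphic to $k[[\tau]]$. Let $E$ be the geometric generic fiber of the resulting family. Condition (1) says that $f_j(\eps s)=\eps^{\nu_j}g_j(s)$. Thus (2) gives the required conditions at $x$ and $x'$, and $E\in Y(M,\mathbf m)$.

In the matrix at $0$ in (2), the first $m$ columns are independent modulo $\tau$, by Lemma~\ref{bubble}. So the last column is a combination of them with coefficients in $k[[\tau]]$, and this relation reduces to the one for $U$. The substitution $t=\eps s$ multiplies $\beta_x$ by $\eps$, which proves (i). The same argument applied to (3), using Lemma~\ref{orders}, proves (ii).
\end{proof}

\section{The proof for integral slopes}

Our next aim is to show that $Y(M,\mathbf m)$ is never empty. The case of at most one branch point is a consequence of Hirschowitz's theorem.

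\begin{lem}\label{base}
Let $C$ be a smooth connected projective curve of genus $g\geq 2$ over an algebraically closed field, and let $\cF$ be a bundle of rank $n>r$ on $C$. Suppose that
\[
j=r\deg\cF-nd-r(n-r)(g-1)
\]
satisfies $0\leq j<r$. Let $y\in C$, and let $H$ be a subspace of dimension $r-j+1$ of the dual fiber $\cF_y^\vee$. Then there is a subsheaf $E\subset\cF$ of rank $r$ and degree $d$ for which $H\to E_y^\vee$ is not injective.
\end{lem}

\begin{proof}
The data $(C,y,\cF,H)$ lift to characteristic zero, and Quot schemes are proper. So we may assume that the characteristic is zero. The pairs $(\cF,H)$ form a smooth irreducible stack, in which those satisfying the conclusion form a closed subset. It suffices to show that this subset has nonempty interior.

Let $A$ be a general bundle of rank $r$ and degree $d$. Let $B'\subset B$ be a general inclusion of bundles of rank $n-r$ with $\deg B=\deg\cF-d$ and with $B/B'$ of length one at $y$. Then $\chi(A^\vee\otimes B)=j$ and $\chi(A^\vee\otimes B')=j-r<0$. Hirschowitz's theorem gives $H^1(A^\vee\otimes B)=0$ and $\Hom(A,B')=0$. Let $\eta\in B_y^\vee$ define $B'$. The map
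\[
\Hom(A,B)\longrightarrow A_y^\vee,\qquad u\longmapsto\eta\circ u_y,
\]
is then injective, with image of dimension $j$. Choose a complement $\bar H$ to the image, and consider the pair $(A\oplus B,\ \bar H\oplus\langle\eta\rangle)$.

At the subsheaf $A$, the relative Quot scheme is smooth over the stack of pairs, with relative tangent space $\Hom(A,B)$. The locus where $H\to E_y^\vee$ is not injective is given there by $j$ equations. Their relative differential is the map $\Hom(A,B)\to A_y^\vee/\bar H$, which is an isomorphism. So this locus is \'etale over the stack of pairs at our point, and its image contains an open set.
\end{proof}

\begin{prop}\label{exist}
If $\mathbf m$ is compatible with $M$, then $Y(M,\mathbf m)$ is nonempty.
\end{prop}

\begin{proof}
We use induction on the number $n$ of branch points. If $n\leq 1$, let $y$ be the branch point, or any point if there is none. Apply Lemma~\ref{base} to $\cF=F_*M$ on $X'$, taking for $H$ the functionals of order at most $m_y$ at $y$. Here $j=w=r-m_y$.

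Let $n\geq 2$, and let the branch points vary, with fixed labels, in the space $X^{(n)}_\circ$ of ordered $n$-tuples of distinct points. The sets $Y(M,\mathbf m)$ are the fibers of a closed subset $\cY\subset\cQ(M)\times X^{(n)}_\circ$. Merge two labels $m,m'$ into $m*m'$. The induction hypothesis and Proposition~\ref{split} show that $\cY$ is nonempty. By \eqref{dimQ}, each component of $\cY$ has dimension at least $(w+n)-w=n$. The projection $\cY\to X^{(n)}_\circ$ is proper, and it has finite fibers by Lemma~\ref{finite}. Hence it is surjective.
\end{proof}

Now let $\lambda$ be a nonconstant type satisfying \eqref{R}. Put $e_0=0$ and
\[
e_i=\lceil\Phi(i)\rceil,\qquad \delta_i=e_i-e_{i-1},\qquad c_i=\kappa-(\delta_{i+1}-\delta_i).
\]
Each $\delta_i$ equals $\lfloor\lambda_i\rfloor$ or $\lceil\lambda_i\rceil$, so \eqref{R} gives $c_i\geq 0$ for $1\leq i<r$. We say that $(M,\mathbf m)$ is \emph{adapted} to $\lambda$ if $\deg M=\delta_1$ and exactly $c_i$ points have label $i$, for each $i<r$. Since $\sum_i\delta_i=pd$, an adapted pair satisfies \eqref{compat}. By \eqref{gaps}, every $E\in Y(M,\mathbf m)$ then has $\deg R_i=e_i$ for all $i$.

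\begin{lem}\label{criterion}
Let $(M,\mathbf m)$ be adapted to $\lambda$, and let $E\in Y(M,\mathbf m)$. Suppose that $G_i$ does not split for any $i$ with $\Phi(i)\notin\ZZ$. Then $E$ is stable and $F^*E$ has type $\lambda$.
\end{lem}

\begin{proof}
Let $i<j$ be consecutive among the indices in $\{0,\ldots,r\}$ at which $\Phi$ is an integer. Then $\lambda_{i+1}=\cdots=\lambda_j$, and this number has denominator exactly $j-i$. By Lemma~\ref{farey}, the bundle $\ker(R_j\to R_i)$ is stable of slope $\lambda_j$. Grouping together the pieces of equal slope gives the Harder--Narasimhan filtration of $V$. So $V$ has type $\lambda$.

Suppose that $E_1\subset E$ has rank $i$ with $0<i<r$, and that $\mu(E_1)\geq\mu(E)$. By Fact~\ref{wronski}, the map $F^*E_1\to R_i$ is injective. As $\lambda$ is not constant,
\[
\Phi(i)<ipd/r\leq\deg F^*E_1\leq\deg R_i=\lceil\Phi(i)\rceil .
\]
Therefore $\Phi(i)\notin\ZZ$ and $F^*E_1\to R_i$ is an isomorphism. This gives a section of $V\to R_i$, so $G_i$ splits, a contradiction.
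\end{proof}

\begin{thm}\label{integral}
Every $\lambda\in\ZZ^r$ satisfying \eqref{G} occurs.
\end{thm}

\begin{proof}
Conditions \eqref{G} and \eqref{R} agree for $\lambda$. Choose any adapted pair, and apply Proposition~\ref{exist}. The hypothesis of Lemma~\ref{criterion} is vacuous.
\end{proof}

\section{The proof for fractional slopes}

We keep the notation of the last section. It remains to find $E$ for which the relevant extensions $G_i$ do not split. We first record what a splitting would imply. As in Section~\ref{ram}, the ground field may be any algebraically closed extension of $k$.

\begin{lem}\label{residue}
Let $E\in Y(M,\mathbf m)$, and suppose that $G_i$ splits. Then $p$ divides $\deg R_i$. Moreover, let $S$ be a set of points with label $i$, and let $h$ be a rational function with simple poles on $S$ and no other poles. Let $\sigma$ be a rational section of $\Lambda_i$ with no zero or pole on $S$. Then
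\begin{equation}\label{bethe}
\sum_{y\in S}\Res_y(h\,dt)\Bigl(i\beta_y+\frac{\sigma'}{\sigma}(y)\Bigr)
+\sum_{z\notin S}\bigl(\ord_z\sigma-(i-m_z)_+\bigr)h(z)=0,
\end{equation}
where the term at $y$ is computed with the parameter $t$ and the trivialization that define $\beta_y$.
\end{lem}

\begin{proof}
Sending $f_1\wedge\cdots\wedge f_i$ to the $1$-jet of $\Wr(f_1,\ldots,f_i)$ defines an $\mathcal{O}_X$-linear map $\bigwedge^iV\to J^1(\det R_i)$. At the generic point its two components are the minors formed from the derivatives of orders $0,\ldots,i-1$ and of orders $0,\ldots,i-2,i$. Both minors involve all the orders $0,\ldots,i-2$. So the map factors through the quotient $\det R_{i-1}\otimes G_i$ of $\bigwedge^iR_{i+1}$. The induced map
\[
\iota:\det R_{i-1}\otimes G_i\longrightarrow J^1(\det R_i)
\]
commutes with the projections to $\det R_i=\det R_{i-1}\otimes N_i$. A splitting of $G_i$ therefore gives a splitting of $J^1(\det R_i)\to\det R_i$, that is, a connection $\nabla$ on $\det R_i$.

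Put $\alpha=\nabla\sigma/\sigma$. This rational form has at most simple poles. By \eqref{det}, its residue at $z$ is $\ord_z\sigma-(i-m_z)_+$. The residues sum to zero, so $p$ divides $\deg R_i$.

Let $y$ have label $i$, so that $\det R_i=\Lambda_i$ near $y$. Take a basis $f_1,\ldots,f_r$ of $E$ with the orders of Lemma~\ref{orders}, and put $W=\Wr(f_1,\ldots,f_i)$. By \eqref{ord}, the Wronskian of any other $i$ basis elements vanishes to order at least two. So the image of $\iota$ in the fiber at $y$ is spanned by the $1$-jet of $W$. It follows that $\nabla W$ vanishes at $y$.

By \eqref{beta}, we may normalize $f_i=t^{i-1}-\beta_yt^i+\cdots$. Expanding the Wronskian multilinearly shows that $W$ is a nonzero constant times $1-i\beta_yt+O(t^2)$. Hence, for $y\in S$,
\[
\alpha(y)=-d\log(W/\sigma)(y)=\Bigl(i\beta_y+\frac{\sigma'}{\sigma}(y)\Bigr)dt .
\]
The residue theorem for $h\alpha$ now gives \eqref{bethe}.
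\end{proof}

In view of the first assertion, we only have to deal with the set
\[
I=\{i:\Phi(i)\notin\ZZ\text{ and }p\mid e_i\}.
\]
For $i\in I$ we have $\lambda_i=\lambda_{i+1}$, so $c_i\in\{\kappa-1,\kappa,\kappa+1\}$. For each $i\in I$ we will set aside at most $g$ points of label $i$ to serve as the set $S$, together with one further branch point that collides with a point of $S$. The next lemma shows that there are enough branch points for this.

\begin{lem}\label{count}
Under the hypotheses of the main theorem, one can choose labels $i'\in\{1,\ldots,r-1\}$, for $i\in I$, so that for every $j<r$
\[
g\cdot\#(I\cap\{j\})+\#\{i\in I:i'=j\}\leq c_j .
\]
\end{lem}

\begin{proof}
Suppose that $g\geq 3$. If $c_i\geq\kappa$, put $i'=i$. If $c_i=\kappa-1$, then $\delta_i=\lfloor\lambda_i\rfloor$ and $\delta_{i+1}=\lceil\lambda_i\rceil$. Let $i_0$ be the last index before $i$ at which $\Phi$ is an integer. Then $\delta_{i_0+1}=\lceil\lambda_i\rceil$, so there is a largest index $i'<i$ with $\delta_{i'}>\delta_{i'+1}$, and it satisfies $i'>i_0$. We have $c_{i'}=\kappa+1$. In this second case $i'$ determines $i$, as the first later index at which $\delta$ increases.

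With these choices, the left side of the inequality is zero unless $\Phi(j)\notin\ZZ$. For such $j$ it is at most $g$, $g+1$ or $g+2$, according as $c_j$ is $\kappa-1$, $\kappa$ or $\kappa+1$. Since $g\leq\kappa-1$, the inequality holds.

Suppose that $g=2$ and $2\lambda\in\ZZ^r$. Then $c_i=3$ for every $i\in I$, and we take $i'=i$.

Finally, suppose that $g=2$, $\gcd(r,d)=1$ and $p>r^3/4$. The inequalities $\delta_{j+1}-\delta_j\leq 2$ and the convexity of $\Phi$ give $-i(r-i)\leq e_i-ipd/r<1$. So the integer $re_i-ipd$ has absolute value at most $r^3/4$. For $0<i<r$ it is nonzero, because $pd$ is prime to $r$. Thus $p\nmid e_i$, and $I$ is empty.
\end{proof}

\begin{thm}\label{main}
Under the hypotheses of the main theorem, $\lambda$ occurs.
\end{thm}

\begin{proof}
Let $h$ be a nonconstant rational function on $X$ of least degree. Its degree is at most $g$, and it is separable, since otherwise it would be a $p$-th power. For $i\in I$, choose distinct constants $u_i\in k$ over which $h$ is unramified. The function $h_i=1/(h-u_i)$ has simple poles on a set $S_i$ of at most $g$ points, and the sets $S_i$ are disjoint. Choose a point $x_i\in S_i$.

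Define a branch datum $\mathbf m^0$ as follows. Give $x_i$ the label $i*i'$, and give the other points of $S_i$ the label $i$. Add further branch points, outside all the $S_i$, so that there will be exactly $c_j$ points of each label $j<r$ once every $x_i$ has been split into points with labels $i$ and $i'$. This is possible by Lemma~\ref{count}. Choose $M_0$ so that the line bundle $M$ of Proposition~\ref{split} has degree $\delta_1$, where $\Sigma=\{x_i:i\in I\}$. Then $(M,\mathbf m)$ is adapted to $\lambda$, and $\mathbf m^0$ is compatible with $M_0$. By Propositions~\ref{exist} and~\ref{split}, we obtain $E\in Y(M,\mathbf m)$ with properties (i) and (ii) of Proposition~\ref{split}.

Suppose that $G_i$ splits for some $i$ with $\Phi(i)\notin\ZZ$. By Lemma~\ref{residue}, $i\in I$. Apply \eqref{bethe} with $S=S_i$, with the function $h_i$, and with a section $\sigma$ defined over $k$. Put $\rho=\Res_{x_i}(h_i\,dt)$, which is nonzero.

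Every term of \eqref{bethe} lies in $k[[\tau]]$, except possibly those at $x_i$ and $x_i'$. For the other points of $S_i$, this follows from (ii). Each remaining point either is defined over $k$, or has the form $x_j'$ and specializes to $x_j\notin S_i$. At the two exceptional points we have
\[
\eps\beta_{x_i}\equiv\beta(i,i'),\qquad \eps h_i(x_i')\equiv\rho\pmod{\tau},
\]
and $\sigma$ has neither a zero nor a pole at $x_i'$. Multiplying \eqref{bethe} by $\eps$ and reducing modulo $\tau$, we find
\[
\rho\bigl(i\,\beta(i,i')-(i-i')_+\bigr)=0 .
\]
This contradicts \eqref{nonzero}. Hence Lemma~\ref{criterion} applies to $E$, and $\lambda$ occurs.
\end{proof}

\section{The proof for ranks at most four}

Part (a) of the Corollary is Theorem~\ref{integral}. We now prove the other two parts.

\begin{thm}
Suppose that $r\leq 3$, or that $r=4$ and $g\geq 3$. Then every type satisfying \eqref{G} occurs.
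\end{thm}

\begin{proof}
We may assume that $\lambda$ is not constant. A nonintegral slope has multiplicity at least two. So for $r\leq 3$ we have $2\lambda\in\ZZ^r$, and \eqref{G} implies \eqref{R}. For $r=4$, the only types that satisfy \eqref{G} but not \eqref{R} are
\[
\lambda=(q,\,q,\,q+\kappa,\,q+\kappa),\qquad q\in\tfrac12+\ZZ .
\]
By Theorem~\ref{main}, only these remain to be treated.

Let $\pi:Z\to X$ be a connected \'etale double cover. The canonical bundle of $Z$ has degree $2\kappa$. So by Theorem~\ref{integral}, the type $(2q,2q+2\kappa)$ occurs on $Z$. Let $E$ be the direct image on $X'$ of a bundle realizing it. By Fact~\ref{etale}, $E$ is semistable, and there is an exact sequence
\[
0\longrightarrow Q_+\longrightarrow F^*E\longrightarrow Q_-\longrightarrow 0
\]
in which $Q_+$ and $Q_-$ are semistable of rank two, with slopes $q+\kappa$ and $q$. They have odd degree, so they are stable. The canonical connection induces a nonzero map $Q_+\to Q_-\otimes K$, which must be an isomorphism.

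It remains to check that $E$ is stable. Since $d\equiv 2\pmod 4$, a proper subbundle of the same slope has rank two. Its pull-back $S$ is horizontal and has degree $2q+\kappa$. Put $S_+=S\cap Q_+$, and let $S_-$ be the image of $S$ in $Q_-$. Then $S_+$ injects into $S_-\otimes K$, so the ranks of $S_+$ and $S_-$ are $(0,2)$ or $(1,1)$. In the first case $\deg S\leq 2q$. In the second case $\deg S<(q+\kappa)+q$. Both are impossible.
\end{proof}

We end by showing that the hypothesis $p>r$ is needed.

\begin{prop}\label{sharp}
If $r>p$, or if $r=p\geq 7$, then there is a type $\lambda\in\ZZ^r$ with $p\mid\Phi(r)$ which satisfies \eqref{G} and does not occur.
\end{prop}

\begin{proof}
If $r>p$, take all the differences $\lambda_{i+1}-\lambda_i$ equal to $\kappa$. If $r=p\geq 7$, take them equal to $\kappa-1$ for $i=2$ and $i=p-2$, and equal to $\kappa$ otherwise. In both cases $\lambda_1$ can be chosen so that $p\mid\Phi(r)$.

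Suppose that $E$ is stable and that $V=F^*E$ has type $\lambda$. The Harder--Narasimhan pieces of $V$ are line bundles $N_1,\ldots,N_r$. Any two consecutive differences have sum greater than $\kappa$, so the canonical connection shifts the filtration by at most one step. The induced maps $N_{i+1}\to N_i\otimes K$ are nonzero because $E$ is stable. Hence the kernel of $V\to N_1$ contains no nonzero horizontal subsheaf, and $E\to F_*N_1$ is injective. This is impossible if $r>p$.

Let $r=p$. Comparing degrees shows that $E$ has colength one in $F_*N_1$. So $E$ is the kernel of a functional of some exact order $j<p$ at a point $x$. We have $j\geq 1$, since $V\to N_1$ is surjective. The orders $n_1<\cdots<n_p$ of $E$ at $x$ form the set
\[
\bigl(\{0,\ldots,p-1\}\smallsetminus\{j\}\bigr)\cup\{j+p\},
\]
and they are distinct modulo $p$. The Harder--Narasimhan quotient of $V$ of rank $i$ is the image of $V$ in $J^{i-1}(N_1)$, so its degree can be read off from \eqref{ord}. We obtain
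\[
\lambda_p-\lambda_{p-1}=\kappa-(n_p-n_{p-1}-1)<\kappa,
\]
contrary to the choice of $\lambda$.
\end{proof}

\begin{thebibliography}{JRXY}

\bibitem[BDH]{BDH} I.~Biswas, S.~Dumitrescu and S.~Heller, \emph{Branched $\mathrm{SL}(r,\mathbb{C})$-opers}, Int. Math. Res. Not. (2023).

\bibitem[CS]{CS} J.~Cao and X.~Su, \emph{Frobenius induced morphisms on moduli of sheaves on curves}, arXiv:2509.00444.

\bibitem[EH]{EH} D.~Eisenbud and J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

\bibitem[HL]{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[JP15]{JP15} K.~Joshi and C.~Pauly, \emph{Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. \textbf{274} (2015), 39--75.

\bibitem[JP19]{JP19} K.~Joshi and C.~Pauly, \emph{Opers of higher types, Quot-schemes and Frobenius instability loci}, arXiv:1908.10296.

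\bibitem[JRXY]{JRXY} K.~Joshi, S.~Ramanan, E.~Z.~Xia and J.-K.~Yu, \emph{On vector bundles destabilized by Frobenius pull-back}, Compos. Math. \textbf{142} (2006), 616--630.

\bibitem[KR]{KR} R.~Kottwitz and M.~Rapoport, \emph{On the existence of $F$-crystals}, Comment. Math. Helv. \textbf{78} (2003), 153--184.

\bibitem[LP]{LP} H.~Lange and C.~Pauly, \emph{On Frobenius-destabilized rank-2 vector bundles over curves}, Comment. Math. Helv. \textbf{83} (2008), 179--209.

\bibitem[Lei]{Lei} C.~Leigh, \emph{A converse to Mazur's inequality for split classical groups}, arXiv preprint, 2002.

\bibitem[Li14]{Li14} L.~Li, \emph{The morphism induced by Frobenius push-forwards}, arXiv:1110.2830.

\bibitem[Li18]{Li18} L.~Li, \emph{Frobenius stratification of moduli spaces of vector bundles in positive characteristic, II}, arXiv:1803.03990.

\bibitem[Li19]{Li19} L.~Li, \emph{Frobenius stratification of moduli spaces of rank $3$ vector bundles in positive characteristic $3$, I}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5693--5711.

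\bibitem[MV]{MV} E.~Mukhin and A.~Varchenko, \emph{Critical points of master functions and flag varieties}, Commun. Contemp. Math. \textbf{6} (2004), 111--163.

\bibitem[RT]{RT} B.~Russo and M.~Teixidor i Bigas, \emph{On a conjecture of Lange}, J. Algebraic Geom. \textbf{8} (1999), 483--496.

\bibitem[SB]{SB} N.~I.~Shepherd-Barron, \emph{Semi-stability and reduction mod $p$}, Topology \textbf{37} (1998), 659--664.

\bibitem[Sun]{Sun} X.~Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. \textbf{119} (1999), 41--52.

\end{thebibliography}

\end{document}
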